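\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hk}{\mathbf{H}^k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vspace{3mm}\noindent\underline{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\title{\bf Rotating Black Holes and Horizon Area in Anti-de Sitter Isometric Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Holst and Peld\'an showed that a single identification in 3+1 anti-de Sitter space never gives a rotating BTZ black hole, and that the non-rotating one grows forever. We allow any discrete group, in any dimension from 3+1 up, and classify all globally hyperbolic quotient black holes with spatially compact infinity whose horizon area stays bounded. No symmetry of the spacetime or smoothness of the horizon is assumed. They are labelled by a closed hyperbolic manifold, a rotation class obeying a sharp extremality bound, and a translation class. Among them are stationary {\em rotating} generalizations of the BTZ hole in every dimension. In 3+1 dimensions these exist precisely for genus two or more.
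\end{abstract}

\section{Introduction}
The 2+1 dimensional black hole of Ba\~nados, Teitelboim and Zanelli \cite{BTZ} is made by identifying points in anti-de Sitter space (adS-space) \cite{BHTZ}. The same construction gives black holes in 3+1 dimensions, a toroidal one and static ones of higher genus \cite{ABHP}. In 1997 Holst and Peld\'an \cite{HP} went through all identification groups with one generator. They found no counterpart of the rotating BTZ hole, and they showed that the horizon of the toroidal hole never stops growing. Figueroa-O'Farrill {\it et al} \cite{FMRS} carried the negative result to all higher dimensions, and {\AA}minneborg and Bengtsson \cite{AB} confirmed it with a sharper definition of infinity, again for one generator.

Less is known about larger groups. Barbot \cite{Barbot} has treated them in 2+1 dimensions, where the horizon has constant length. In higher dimensions Sma\"{\i} \cite{Smai} has constructed black holes from Anosov groups, but as far as we know it has not been determined which quotient black holes settle down, or whether these can rotate. The Kerr-like metrics of ref.~\cite{KMV} do not supply examples, since their hyperbolic horizons cannot be made compact (see the erratum, and ref.~\cite{CCG}).

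Here we answer both questions. Let the spacetime dimension be $k+2\geq4$. With the definition of a quotient black hole given in section~2, the result is the following.

\begin{quote}\it
For any identification group, either the area of the event horizon tends to infinity, or the horizon is totally geodesic and its late cross sections are isometric to a closed hyperbolic manifold $\Sigma$. The maximal black holes of the second kind are classified by $\Sigma$, a homomorphism $\chi:\pi_1\Sigma\to\R$, and a twisted cohomology class $[\tau]$ taken up to scale. Such data occur if and only if
\begin{equation}\label{bound}
\|\chi\|\equiv\sup_{\gamma\neq1}\frac{|\chi(\gamma)|}{\ell(\gamma)}<1 ,
\end{equation}
where $\ell(\gamma)$ is the length of the closed geodesic in the class $\gamma$. The stationary black holes are exactly those with $[\tau]=0$, and they are globally static exactly when $\chi=0$.
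\end{quote}

Some ingredients are borrowed. Making a static metric stationary by a global twist is an idea of Stachel \cite{Stachel}, used for toroidal black holes by Lemos \cite{Lemos}. For $\chi=0$ our infinities are the flat spacetimes of Mess \cite{Mess} and Bonsante \cite{Bonsante}. Bounds like (\ref{bound}) are known to decide when a reducible group is Anosov \cite{Flag,GGKW,Lahn}, so the existence part could also be reached through ref.~\cite{Smai}; we give a direct proof. The main new step is that bounded area alone forces the group to have this form.

We begin by defining the spacetimes and collecting three facts about them. Next we show that bounded area makes infinity end in a single point. We then find all groups for which this happens, and the symmetries of their quotients. Finally we examine the rotating 3+1 hole, and show that its horizon does not depend on where one chooses to put the singularity.

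\section{Causal structure and horizon area}
The universal cover of adS-space, with infinity attached, is conformal to $\M=\R\times S^{k+1}_+$ with metric $-dt^2+d\theta^2$. Here $\theta=(\theta_0,\dots,\theta_{k+1})$ is a unit vector with $\theta_0\geq0$, and infinity $\partial\M$ is $\theta_0=0$. Two points are timelike related when $|t-t'|>d(\theta,\theta')$, and causally related when $|t-t'|\geq d(\theta,\theta')$. Causally related points of $\partial\M$ are joined by a causal curve within $\partial\M$. All our isometries preserve the time orientation.

Each point is represented by the ray through $X=(\cos t,\sin t,\theta_1,\dots,\theta_{k+1})$ in the flat embedding space with two times. The scalar product of two such vectors is
\[
\cos d(\theta,\theta')-\cos(t-t')-\theta_0\theta_0' .
\]
For interior points we rescale so that $\ip XX=-1$. Thus interior points that are not timelike related have $\ip X{X'}\leq-1$. If $p$ is at infinity, the points not causally related to $p$ have $\ip Xp<0$ and form a Poincar\'e patch, and those with $|t-t'|=d$ have $\ip Xp=0$.

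For a general group there is no single Killing field with which to locate the singularity. We therefore ask only that the spacetime be predictable up to and including the horizon. A {\it quotient black hole} consists of a discrete isometry group $\Gamma$, an invariant open set $N\subset\M$, and a connected component $\I$ of $N\cap\partial\M$, such that:
\begin{itemize}
\item[(i)] Causal curves with both ends in $N$ stay in $N$. The group acts freely and properly discontinuously on $N$, and $N/\Gamma$ is globally hyperbolic, that is, causal with compact causal diamonds.
\item[(ii)] The image of $\I$ in $N/\Gamma$ has compact Cauchy surfaces.
\item[(iii)] With $P=I^-(\I)$, the {\it event horizon} $H=(\partial P\cap I^+(\I))\setminus\partial\M$ is non-empty and lies in $N$.
\end{itemize}
This includes the black holes of refs.~\cite{ABHP,HP}. By Theorem~1.1 of ref.~\cite{AFS}, a globally hyperbolic spacetime with timelike boundary has a smooth time function $T$ whose level sets are spacelike Cauchy surfaces. We regard $T$ as a $\Gamma$-invariant function on $N$. It increases from $-\infty$ to $\infty$ along every inextendible causal curve in $N$.

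The {\it exterior} $P\cap I^+(\I)$ lies in $N$ by (i). Also by (i), $I^+(\I)$ is disjoint from the past of every other component of $N\cap\partial\M$. Hence only elements that preserve $\I$ can identify two points of the exterior or the horizon, and from now on we replace $\Gamma$ by the stabilizer of $\I$. Let $A(c)$ be the area ($k$-dimensional Hausdorff measure) of $(H\cap\{T=c\})/\Gamma$.

A {\it generator} is a future complete null ray in $H$. Every point of $H$ starts one. Indeed $t$ is bounded above on $\I$, since $P\neq\M$, so a point of $H$ is causally but not timelike related to a later point in the closure of $\I$. The null geodesic between them lies in $\partial P$. The endpoint of any generator lies in $\partial P\cap I^+(\I)$. It is not in $N$, because it would then belong to $\I\subset P$. Therefore $T\to\infty$ along every generator.

We will use the following three facts.

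\vspace{2mm}\noindent
(A) {\it No point of $N$ is causally related to an accumulation point $p$ of an orbit $\Gamma x$, $x\in N$.} Otherwise, $N$ being open, a timelike curve would run from $N$ to $p$, say towards the past. Each point of it other than $p$ has points of the orbit in its past. It therefore lies in $N$ and has $T>T(x)$. But $p\notin N$, so $T$ must tend to $-\infty$ along the curve.

\vspace{2mm}\noindent
(B) {\it A null geodesic that meets $N$ is not preserved by any $\gamma\neq1$. If it is an interior one, it has a neighbourhood in the space of null geodesics that is disjoint from all its translates.} The geodesic crosses some level set of $T$, and by (i) no causal curve crosses a level set twice. So the claims follow from the corresponding ones for the crossing point.

\vspace{2mm}\noindent
(C) {\it Let $Z\subset H$ be a compact subset of a smooth acausal spacelike hypersurface, with $T<c$ on $Z$. Then the generators from $Z$ cut $\{T=c\}$ in a compact set $Z'$ whose area is at least that of $Z$.} This is a case of the area theorem for non-smooth horizons \cite{CDGH}, and it has a short proof here. For two generators $X+sK$ and $X'+s'K'$, the scalar product is at most $-1$ for all $s,s'\geq0$. It is affine in each parameter, so it cannot increase with either. Hence the squared embedding space interval between the two points cannot decrease. Since $\partial P$ is achronal, generators do not cross after they have started, and following them back defines a map of $Z'$ onto $Z$ that does not increase intervals. On compact parts of spacelike hypersurfaces the ratio of interval to distance tends to one at short distances, so this map does not increase Hausdorff measure.

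\vspace{2mm}
Finally we need coordinates adapted to a point $y=(t,\theta)$ at infinity. Put $\bar y=(t-\pi,-\theta)$, so that $I^-(y)$ is the complement of $J^+(\bar y)$. Write
\begin{equation}\label{embed}
X=(\alpha,a,\beta),\qquad \ip XX=a\cdot a+2\alpha\beta ,
\end{equation}
with $a$ in Minkowski space $\R^{1,k}$, such that $y$ and $\bar y$ have the rays $(1,0,0)$ and $(-1,0,0)$. The Poincar\'e patch $I^-(y)\setminus J^-(\bar y)$ has $\beta>0$. Its infinity is a Minkowski space $M$ with coordinate $\xi=a/\beta$, and $y$ is the future timelike infinity of $M$.

The interior part of $\partial I^-(y)$ is the totally geodesic null plane consisting of the points $(\alpha,q,0)$, with $q$ in the future unit hyperboloid $\Hk$. Its null geodesics are labelled by $q$, and every cross section carries the metric of $\Hk$. The part at infinity we call {\it the cone}. It consists of the null segments $(\alpha,u,0)$ from $\bar y$ to $y$, with $u$ future null.

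The isometries that fix $y$ are the similarities
\begin{equation}\label{sim}
\xi\mapsto e^{\chi}\rho\,\xi+\tau
\end{equation}
of $M$, where $\rho$ is an orthochronous Lorentz transformation. In the embedding space they act as
\begin{equation}\label{action}
(\alpha,a,\beta)\mapsto\left(e^{\chi}\alpha-\tau\cdot\rho a-\tfrac12e^{-\chi}\beta\,\tau\cdot\tau,\;\;\rho a+e^{-\chi}\beta\tau,\;\;e^{-\chi}\beta\right).
\end{equation}

\section{Horizons that stop growing}
Suppose that $\liminf_{c\to\infty}A(c)$ is finite. We will show that $P=I^-(y)$ for some point $y$. The Raychaudhuri equation is not enough for this. The horizon might consist of many pieces of null planes, each with zero expansion, with new generators entering along the creases. We show instead that every endpoint of a generator accounts for a definite amount of area.

Let $y$ be the endpoint of a generator. Choose Poincar\'e coordinates with $y$ at the origin,
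\[
ds^2=\frac{-dt_P^2+|dw|^2}{z^2},
\]
where $w\in\R^{k+1}$ has last component $z\geq0$. Then $\partial P$ is a graph $t_P=h(w)$, where $h$ has Lipschitz constant one and $h(0)=0$. A generator is a straight ray, with some unit direction $e$ in $w$-space, along which $h$ grows at unit rate.

Fix a unit vector $v_0$ with $z$-component $4\kappa>0$. Let $\V(\delta)$ be the set of null geodesics that end on $z=0$ within coordinate distance $\delta$ of $y$ and have $|e+v_0|<\delta$. Near $y$, the geodesic $(t_P,w)=(-s,sv_0)$ lies in $I^+(\I)$ and in the closure of $P$, hence in $N$. By (B) we can choose $\delta\leq\kappa$ such that $\V(2\delta)$ is disjoint from its translates. Put $\epsilon=\kappa\delta^2/8$.

\head{The area near an endpoint}
Let $(h(w_*),w_*)$ be the endpoint of some generator, and let $v$ be a unit vector with $|v-v_0|<\delta$. Put $w_0=w_*+rv$, and let $B$ be the closed ball of radius $\epsilon r$ around $w_0$. On $B$ we have $2\kappa r\leq z\leq2r$. We take $r$ so small that the graph over $B$ lies in $H$, and we suppose that
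\begin{equation}\label{hyp}
h(w_0+rv)\leq h(w_0)-(1-\epsilon)r .
\end{equation}
Follow any generator from a point $w\in B$ for a distance $\kappa r$. The Lipschitz condition gives
\[
(1+\kappa-2\epsilon)r\leq h(w+\kappa re)-h(w_0+rv)\leq r|\kappa e-v|+\epsilon r .
\]
Since $|\kappa e-v|^2=(1+\kappa)^2-\kappa|e+v|^2$, it follows that $\kappa|e+v|^2\leq6\epsilon(1+\kappa)<8\epsilon$. That is,
\begin{equation}\label{direction}
|e+v|<\delta .
\end{equation}
In particular $e_z<-2\kappa$, so the generator ends within a distance $O(r)$ of $w_*$.

Wherever $h$ is differentiable its gradient is $e$. By (\ref{direction}), $h$ therefore increases at a rate of at least $1/2$ in the direction $-v$, throughout $B$. Consider the $k$-disc of radius $\epsilon r/4$ centred at $w_0$ and orthogonal to $v$. On it $|h-h(w_0)|\leq\epsilon r/4$. So every line parallel to $v$ through the disc meets the level set
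\[
Z=\{w\in B:\ h(w)=h(w_0)\}.
\]
We view $Z$ as a subset of $H$ in a slice of constant $t_P$. Its Euclidean area is at least that of the disc, and $z\leq2r$. Hence its true area is at least
\begin{equation}\label{quantum}
A_0=\Omega_k(\epsilon/8)^k ,
\end{equation}
where $\Omega_k$ is the volume of the unit $k$-ball. Note that $A_0$ does not depend on $r$.

\head{Counting the endpoints}
Suppose that there are $m$ generators in $\V(\delta)$ with distinct endpoints. Each of them satisfies (\ref{hyp}) for all small $r$, with $-v$ its direction, and so gives a set $Z_i$. For small $r$ the generators from the $Z_i$ all belong to $\V(2\delta)$, and those from different $Z_i$ end near different points. For large $c$ the sets $Z_i'$ of fact (C) are therefore disjoint, and no two of their points are identified by $\Gamma$. Thus $A(c)\geq mA_0$ for all large $c$.

It follows that the generators in $\V(\delta)$ have only finitely many endpoints. After decreasing $\delta$, and $\epsilon$ with it, we may assume that {\it every generator in $\V(2\delta)$ ends at $y$}.

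Let us call $v_0$ a {\it grazing} direction if $h(sv_0)=-s+o(s)$ as $s\to0$. There is at least one, since a generator ends at $y$. By the Lipschitz condition the grazing directions form a closed subset of the open hemisphere $z>0$.

They also form an open subset. If $v_0$ is grazing, then (\ref{hyp}) holds for small $r$ with $w_*=0$ and $v=v_0$. All generators from $B$ then belong to $\V(2\delta)$, and so they end at $y$. This means that $h(sv)=-s$ for $0\leq s\leq r$ and all $v$ close to $v_0$.

Hence every direction is grazing, and {\it every interior null geodesic ending at $y$ is eventually a generator}. The last argument also shows that this holds uniformly on compact sets of directions.

\head{The endpoint is unique}
The interior null geodesics ending at $y$ are labelled by $\Hk$, on which the stabilizer $\Gamma_y$ acts through $\rho$. By (B) this action is faithful, discrete and free, so $\Sigma=\Hk/\rho(\Gamma_y)$ is a hyperbolic manifold. Take a compact subset of $\Hk$ that projects one-to-one to $\Sigma$. For large $c$ its geodesics cut $\{T=c\}$ in an isometric copy of it lying in $H$. No two points of this copy are identified, since an element identifying them would have to fix $y$. Consequently
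\[
{\rm vol}\,\Sigma\leq\liminf A(c)<\infty .
\]

For a hyperbolic manifold of finite volume, the fixed points of the hyperbolic elements are dense in the sphere at infinity of $\Hk$. This sphere labels the null segments of the cone. If the open set $\I$ met the cone, it would therefore meet a null geodesic preserved by some $\gamma\neq1$, contrary to (B). But $\I$ is connected and meets $I^-(y)$, so $\I\subset I^-(y)$. Since $y\in\partial P$, we obtain
\begin{equation}\label{point}
P=I^-(y).
\end{equation}

\head{The horizon is compact}
Now assume only (\ref{point}). Then all of $\Gamma$ fixes $y$. Since $y\in I^+(\I)$, every geodesic of the null plane is eventually in $H$, uniformly on compact sets. As before, $\Sigma=\Hk/\rho(\Gamma)$ is a manifold with fundamental group $\Gamma$.

The set $\I$ does not meet $J^-(\bar y)$. If it did, $\bar y$ would lie causally between $\I$ and $H$, and hence in $\I$, contradicting (\ref{point}). So $\I\subset M$. As $M\subset P$, condition (i) shows that $\I$ is an open future set in $M$. In particular it is contractible. A Cauchy surface of $\I/\Gamma$ is therefore a $k$-manifold homotopy equivalent to $\Sigma$. Compactness of a connected $k$-manifold without boundary is detected by its $k$th homology with $\mathbf{Z}_2$ coefficients, so (ii) makes $\Sigma$ compact. All late cross sections of $H/\Gamma$ are then isometric to $\Sigma$. We have shown:

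\begin{quote}\it
Either $A(c)\to\infty$, or (\ref{point}) holds. In the second case $\Gamma$ is a group of similarities (\ref{sim}), $\rho$ maps it isomorphically onto the group of a closed hyperbolic manifold $\Sigma$, and $A(c)={\rm vol}\,\Sigma$ for all large $c$.
\end{quote}

We call the black hole {\it stationary} if its exterior has a one-parameter group of isometries whose orbits on $\I$ are timelike. Nearby orbits on $\I$ then have the same past. Since $\I$ is connected, the past of each orbit is all of $P$. The orbit is bounded above in $t$ and so has a future endpoint $y$. Thus {\it every stationary black hole satisfies (\ref{point})}.

\section{Classification of the identification groups}
We now start from a closed hyperbolic manifold $\Sigma=\Hk/\rho(\Gamma)$ and let $\Gamma$ act by (\ref{sim}). This is a group action when $\chi:\Gamma\to\R$ is a homomorphism and
\[
\tau(\gamma\gamma')=\tau(\gamma)+e^{\chi(\gamma)}\rho(\gamma)\tau(\gamma') .
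\]
Moving the origin of $M$ changes the cocycle $\tau$ by a coboundary, and a dilation rescales it. We must decide which of these groups give black holes satisfying (\ref{point}).

Let $\omega$ be a closed one-form on $\Sigma$ with periods $\chi$. On $\Hk$ we write $\omega=df$, so that $f(\rho(\gamma)q)=f(q)+\chi(\gamma)$. We fix a point $o\in\Hk$ and let $d(\gamma)$ be the distance from $o$ to $\rho(\gamma)o$. The letter $C$ denotes various constants.

\head{The case $\|\chi\|\geq1$}
On the closed geodesic of $\gamma$, the mean increase of $f$ over segments of length $n$ is $n\chi(\gamma)/\ell(\gamma)$. The largest increase over all geodesic segments of length $n$ exists by compactness, and is thus at least $n\|\chi\|\geq n$. Approximating the ends of such a segment by orbit points, we find elements $\gamma_n$ with
\[
d_n\equiv d(\gamma_n)\to\infty,\qquad \chi(\gamma_n)\geq d_n-C .
\]

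Suppose that there is a black hole. The points $x_\alpha=(\alpha,o,0)$ lie in $H$ for all $\alpha\geq\alpha_*$, say. By (\ref{action}),
\[
\gamma_nx_\alpha=\left(\alpha_n+e^{\chi(\gamma_n)}(\alpha-\alpha_*),\;\rho(\gamma_n)o,\;0\right)
\]
for some numbers $\alpha_n$, and $\rho(\gamma_n)o=O(e^{d_n})$. The sequence $e^{-d_n}\alpha_n$ is bounded below. Otherwise the orbit of $x_{\alpha_*}$ would accumulate at $\bar y$, which is causally related to $H$, contrary to (A). Now fix $X\in\I$, scaled so that $\beta=1$. Then
\[
e^{-d_n}\ip X{\gamma_nx_\alpha}\geq-C+e^{-C}(\alpha-\alpha_*) .
\]
For large $\alpha$ this is positive for all $n$. So $X$ is causally related to all the $\gamma_nx_\alpha$, and hence to their accumulation points in the compact set $\partial I^-(y)$. This contradicts (A), and {\it there is no such black hole}.

\head{The case $\|\chi\|<1$}
By the duality between the stable norm and the comass \cite{Gromov}, $\|\chi\|$ is the infimum of $\max|\omega|$ over all smooth closed forms with periods $\chi$. We may therefore assume $|\omega|\leq\lambda<1$. We will first find an invariant sphere on the cone, then show that orbits accumulate only there, and finally read off the spacetime.

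With a partition of unity on $\Sigma$, choose a smooth map $b:\Hk\to\R^{1,k}$ such that $b(\rho q)=e^\chi\rho\,b(q)+\tau$ for all elements of $\Gamma$. For a unit tangent vector $\dot q$ at $q$ and a future null vector $u$,
\begin{equation}\label{db}
|db(\dot q)\cdot u|\leq C\,e^{f(q)}\,|q\cdot u| .
\end{equation}
This holds because the ratio of the two sides is invariant under $\Gamma$ and under rescaling of $u$, and $\Sigma$ is compact. Along a geodesic ray $q_s$ heading for $u$ we have $q_s\cdot u=e^{-s}q_0\cdot u$, so the right-hand side is $O(e^{-(1-\lambda)s})$. Hence
\[
\psi(u)=\lim_{s\to\infty}b(q_s)\cdot u
\]
exists, is continuous, and is homogeneous of degree one. Two rays heading for $u$ stay a bounded distance apart, so by (\ref{db}) they give the same limit. It follows that $\psi(\rho u)=e^\chi\psi(u)+\tau\cdot\rho u$. By (\ref{action}) this says that
\begin{equation}\label{limit}
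\gamma\,p(u)=p(\rho(\gamma)u),\qquad\mbox{where}\quad p(u)=(-\psi(u),u,0).
\end{equation}
The points $p(u)$ thus form a compact invariant subset $\Lambda$ of the cone.

Next we estimate the matrices (\ref{action}). They are block triangular with diagonal blocks $e^\chi$, $\rho$, $e^{-\chi}$. By picking orbit points near the geodesic from $o$ to $\rho(\gamma)o$ at unit intervals, we can write $\gamma$ as a product of $m=d(\gamma)+O(1)$ elements from a fixed finite set. Any $j$ consecutive factors then have a product with $\|\rho\|\leq Ce^j$ and $e^{|\chi|}\leq Ce^{\lambda j}$.

When the matrices are multiplied out, each term contains at most two off-diagonal blocks and at most three runs of diagonal ones. A term with $i$ factors from the first diagonal block and $j$ from the last is bounded by $Ce^{m-(1-\lambda)(i+j)}$, and these bounds can be summed over $i$ and $j$. The induced action on bivectors is also block triangular, with diagonal blocks $e^\chi\rho$, $\wedge^2\rho\oplus1$ and $e^{-\chi}\rho$. Since $\|{\wedge^2}\rho\|=\|\rho\|$, it gives $O(m^2)$ terms bounded by $Ce^{(1+\lambda)m}$. Hence
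\begin{equation}\label{norms}
\|\gamma\|\leq Ce^{d(\gamma)},\qquad \|{\wedge^2}\gamma\|=o(e^{2d(\gamma)}) .
\end{equation}

Any sequence of distinct elements therefore has a subsequence for which $e^{-d_n}\gamma_n$ converges to a matrix $L$ of rank at most one. Its middle block, the limit of $e^{-d_n}\rho(\gamma_n)$, is $a\mapsto-(u_-\cdot a)u_+$. Here $u_\pm$ are future null vectors, and $u_+$ is the limiting direction of $\rho(\gamma_n)o$. By (\ref{limit}), $Lp(u)=-(u_-\cdot u)\,p(u_+)$, so $p(u_+)$ spans the image of $L$. The adjoint of $L$ is the limit of $e^{-d_n}\gamma_n^{-1}$, and in the same way $p(u_-)$ spans its image. Thus
\begin{equation}\label{L}
LX=-\ip X{p(u_-)}\,p(u_+) .
\end{equation}

Let $N_\Lambda$ be the set of points of $\M$ that are not causally related to any point of $\Lambda$. This is the invisible domain in the language of ref.~\cite{Barbot}. It is open and invariant, and it contains every causal curve between two of its points. On it $\ip X{p(u_-)}<0$. By (\ref{L}) the rays of $\gamma_nx$ tend to that of $p(u_+)$, uniformly for $x$ in compact subsets of $N_\Lambda$. The closure of $N_\Lambda$ is compact and contains only one point with this ray, so $\gamma_nx\to p(u_+)$ in $\M$.

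A compact subset of $N_\Lambda$ is therefore causally related to only finitely many of its translates. This makes the action properly discontinuous and the causal diamonds of the quotient compact. If $\gamma x\in J^+(x)$, then $\gamma^nx\in J^+(x)$ for all $n>0$, which forces $\gamma=1$ since $\Gamma$ has no torsion. So the action is free and the quotient is causal. This proves (i).

The point $p(u)$ lies on the future null infinity of $M$, and its causal past in $M$ is the half-space $\xi\cdot u\geq\psi(u)$. Hence $N_\Lambda\cap M$ is the non-empty convex future set
\begin{equation}\label{scri}
\I=\{\xi:\ \xi\cdot u<\psi(u)\ \mbox{for all future null }u\}.
\end{equation}
It is a whole component of $N_\Lambda\cap\partial\M$, because a point at infinity with $\beta=0$ has $a\cdot a=0$ and is orthogonal to some $p(u)$. It is contractible, so the homology argument of section~3 gives (ii). Its past is $I^-(y)$. A point $(\alpha,q,0)$ of the null plane is not timelike related to $p(u)$, since both lie on $\partial I^-(y)$. It is not null related either, since $q\cdot u\neq0$. This proves (iii).

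The spacetime $N_\Lambda/\Gamma$ is the largest possible. By (\ref{L}) the orbit of any point on the null plane accumulates at every point of $\Lambda$. So (A) gives $N\subset N_\Lambda$ for every black hole with this group and this $y$.

The exterior is a future set in a Poincar\'e patch and hence simply connected. An isometry between two quotient exteriors therefore lifts to an isometry of adS-space, which preserves $P$ and conjugates the groups. Since it fixes $y$, it is a similarity. Altogether:

\begin{quote}\it
The black holes of bounded area are the spacetimes $N_\Lambda/\Gamma$ with $\|\chi\|<1$, and open parts of these. The maximal exteriors correspond one-to-one to the hyperbolic manifolds $\Sigma$ with classes $\chi\in H^1(\Sigma,\R)$, $\|\chi\|<1$, and $[\tau]\in H^1(\Gamma,\R^{1,k}_{e^\chi\rho})$, up to isometries of $\Sigma$ and positive rescalings of $[\tau]$.
\end{quote}

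\head{Symmetries}
A Killing field of the quotient exterior is an antisymmetric linear map $K$ of the embedding space that commutes with $\Gamma$. It then commutes with every limit (\ref{L}), so each $p(u)$ is an eigenvector. For distinct directions $\ip{p(u)}{p(u')}=u\cdot u'\neq0$, so any two of the eigenvalues add up to zero. Taking three directions, we see that they all vanish.

If $\psi$ is not linear, the $p(u)$ span the hyperplane $\beta=0$. An antisymmetric map cannot have rank one, so $K=0$. If $\psi(u)=\xi_0\cdot u$, then (\ref{limit}) shows that $\Gamma$ fixes $\xi_0$, which means that $[\tau]=0$. Conversely, when $[\tau]=0$ we can take $\tau=0$ and $\psi=0$, and the Killing fields are the multiples of $\alpha\partial_\alpha-\beta\partial_\beta$.

In this last case $N_\Lambda$ is the region where $a$ is future timelike, and the exterior is its part with $\alpha,\beta>0$. Put
\[
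a=rq,\qquad \sqrt2\,\alpha=\sqrt{r^2-1}\;e^{\,t+f(q)},\qquad \sqrt2\,\beta=\sqrt{r^2-1}\;e^{-t-f(q)} ,
\]
where $t$ now denotes the Killing time. Both $r$ and $t$ are invariant under $\Gamma$, and the metric on the quotient is
\begin{equation}\label{metric}
ds^2=-(r^2-1)(dt+\omega)^2+\frac{dr^2}{r^2-1}+r^2d\Sigma^2,\qquad d\omega=0,\quad|\omega|<1 .
\end{equation}
The field $\partial_t$ is timelike throughout the exterior and on $\I$. It is orthogonal to a slice that crosses each orbit once precisely when $\omega$ is exact. Thus {\it the metrics (\ref{metric}) are the only stationary quotient black holes, and they are globally static only for $\chi=0$. When $[\tau]\neq0$ there is no Killing field at all.} This completes the proof of the statement in the introduction.

\section{A closer look at the rotating 3+1 black hole}
Let $k=2$, and let the cross sections of infinity be orientable of genus $g$. Bounded area requires $g\geq2$, and the final area is then $4\pi(g-1)$. So the growth found in ref.~\cite{HP} is shared by every quotient black hole with toroidal infinity, whatever the group.

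For $g\geq2$ the metric on $\Sigma$ has $6g-6$ parameters, and $\chi$ ranges over an open convex set in $\R^{2g}$. Neither $e^\chi\rho$ nor its dual has an invariant vector, so the twisted cohomology vanishes in degrees 0 and 2. The Euler characteristic then gives $\dim H^1=6g-6$, of which one parameter is removed by rescaling. The outcome is listed in table~1.

\begin{table}[h]
\centering
\begin{tabular}{lllll}\hline\hline
{\it Type} & {\it Data} & {\it Final area} & {\it Killing fields} & {\it Parameters}\\ \hline
Static & $\chi=0$, $[\tau]=0$ & $4\pi(g-1)$ & $\partial_t$ & $6g-6$\\
Rotating & $0<\|\chi\|<1$, $[\tau]=0$ & $4\pi(g-1)$ & $\partial_t$ & $8g-6$\\
Non-stationary & $\|\chi\|<1$, $[\tau]\neq0$ & $4\pi(g-1)$ & none & $14g-13$\\ \hline\hline
\end{tabular}
\caption{The 3+1 black holes of bounded area, $g\geq2$. The first row is due to ref.~\cite{ABHP}.}
\end{table}

In what sense does the second row rotate? If $\Sigma$ is replaced by a circle of length $2\pi r_+$ on which $\omega$ has period $2\pi r_-$, then (\ref{metric}) is exactly the rotating BTZ metric in corotating coordinates, and (\ref{bound}) reads $|r_-|<r_+$. In 3+1 dimensions there is no axial Killing field, and so no Komar angular momentum. The rotation is nevertheless measurable. Light sent both ways around a closed geodesic at infinity returns after the Killing times $\ell(\gamma)\mp\chi(\gamma)$. On the horizon, parallel transport around the same loop rescales the null normal by $e^{\pm\chi(\gamma)}$.

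Moreover, each $\gamma\neq1$ is the product of two commuting boosts with rapidities $\ell(\gamma)$ and $\chi(\gamma)$. This is type $I_b$ of ref.~\cite{HP}, and for $\chi(\gamma)\neq0$ it is the rotating BTZ identification. Used alone it gives no horizon, because infinity can be continued through the region where its Killing field is spacelike. One may then suspect that our horizon is an artefact of condition (i), and that it too would disappear in a larger spacetime. We now show that it does not, for any $k\geq2$ and any $\tau$.

Label the points of the cone other than $y$ and $\bar y$ by $u$, normalized so that $u\cdot o=-1$, and by $\zeta=\alpha+\psi(u)$. By (\ref{action}) and (\ref{limit}), an element $\gamma$ moves the direction $u$ by $\rho$ and multiplies $\zeta$ by
\[
\mu(u)=\frac{e^{\chi}}{|\rho u\cdot o|} .
\]
Let $D$ be any small round ball in the sphere of directions. Since $\Sigma$ is compact, the pairs of fixed points of hyperbolic elements are dense among all pairs, so some $\gamma\neq1$ has both fixed points in $D$. At these points $\mu=e^{\chi-\ell}<1$ and $\mu=e^{\chi+\ell}>1$.

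The two fixed points are joined by a path in $D\cap\gamma^{-1}D$. For $k>2$ this is because the intersection of two round balls is connected. For $k=2$ we replace $\gamma$ by $\gamma^2$, which preserves the arc between them. Somewhere on the path $\mu=1$. There $\gamma$ leaves $\zeta$ unchanged and keeps $u$ in $D$. Hence every neighbourhood of every point of the cone meets one of its own translates.

The cone separates $\partial\M$. So a connected invariant extension of $\I$ on which $\Gamma$ acts as a covering group must stay inside $I^-(y)$, and its past is still $I^-(y)$. {\it The event horizon survives in every extension obtained as a quotient of a larger part of adS-space, even if closed timelike curves and non-Hausdorff points are allowed.}

The toroidal hole does not have this property. Its identification is a dilation of a Poincar\'e patch containing the whole spacetime. If only the centre of the dilation is removed from this patch, the quotient is smooth, and has closed timelike curves but no horizon.

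\section{Concluding remarks}
We have found that the final horizon area of a quotient black hole is either infinite or equal to the volume of a closed hyperbolic manifold homotopy equivalent to its infinity, and we have listed all spacetimes of the second kind. The absence of rotating holes in refs.~\cite{HP,FMRS} is due to the restriction to one generator. Closed hyperbolic manifolds with non-zero first Betti number exist in every dimension \cite{Millson}, so (\ref{metric}) gives rotating BTZ holes in every dimension. What remains true for all groups, from 3+1 dimensions up, is that no stationary quotient black hole has a second Killing field. In particular none is axisymmetric.

Some questions are left open. We have not parametrized the black holes that grow forever, nor considered spacetimes of constant curvature that are not quotients of a region of adS-space. Condition (iii) also leaves out extremal horizons, which are at the same time Cauchy horizons. The extremal BTZ identification has $|\chi|=\ell$ together with a translation that cannot be removed. It would be interesting to know which classes $[\tau]$ give analogous spacetimes of higher genus when $\|\chi\|=1$.

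\end{document}
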